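\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\m}{\mathrm{mod}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A density proof of generic non-expansion]{A density proof of generic non-expansion\\ for quasisymmetric mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop, Hakobyan and Williams proved that a quasisymmetric mapping between
Ahlfors $D$-regular spaces raises the Hausdorff dimension of ``almost no''
Ahlfors regular subset, and that under Lusin's condition $N^{-1}$ it preserves
the dimension of almost every one. We give a short proof of both statements,
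and of their general theorem on lower regular measures. The upper and the lower
bound come from one elementary density lemma, applied in the target space. No
control of annuli, continuity of modulus or differentiation of measures is
needed, and the proof applies to weakly quasisymmetric mappings as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random translates}
A quasiconformal mapping may turn a given segment into a snowflake curve, but by
absolute continuity on lines it sends almost every translate of that segment to
a rectifiable curve. Bishop, Hakobyan and Williams showed that, as far as
dimension is concerned, the same is true of any bounded Ahlfors regular set
\cite[Theorems 1.1 and 3.8]{BHW}.

\begin{theorem}\label{thm:translates}
Let $\mathbb G$ be a Carnot group of homogeneous dimension $D>1$, for instance
$\mathbb R^D$, and let $f\colon\mathbb G\to\mathbb G$ be quasiconformal. For each
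bounded Ahlfors regular set $E\subset\mathbb G$,
\[
\dim_H f(y\cdot E)=\dim_H E\qquad\text{for $\calH^D$-a.e. }y\in\mathbb G .
\]
\end{theorem}

\subsection{``Generic'' Ahlfors regular subsets}
In a metric space there are no translations, and ``almost every'' is understood
in the sense of Fuglede's modulus; see Section \ref{sec:prelim} for the
definitions. The following statement combines Theorems 1.2 and 1.4 of
\cite{BHW}.

\begin{theorem}\label{thm:regular}
Let $f\colon X\to Y$ be a quasisymmetric homeomorphism of Ahlfors $D$-regular
spaces, and let $0<d\le D$. Then $\m_{D/d}$-almost every bounded Ahlfors
$d$-regular set $E\subset X$ satisfies
\[
\dim_H f(E)\le\dim_H E .
\]
If $f$ satisfies condition $N^{-1}$, then equality holds for $\m_{D/d}$-almost
every such $E$.
\end{theorem}

Condition $N^{-1}$ says that $\calH^D(f(A))=0$ implies $\calH^D(A)=0$. It is
automatic when $D>1$ and both spaces are $D$-Loewner \cite{HK98,HKST}. Theorems
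\ref{thm:translates} and \ref{thm:regular} are proven in Section
\ref{sec:equality}.

\subsection{The general version of non-expansion}
All the upper bounds in \cite{BHW} are consequences of Theorem 4.1 of that
paper, which assumes only one-sided regularity and no doubling condition. We
write $\calL_d(X)$ for the family of lower $d$-regular measures on $X$, and
$E_\la$ for the support of a measure $\la$.

\begin{theorem}\label{thm:main}
Let $X$ be a separable metric space with an upper $D$-regular measure $\mu$, and
let $f\colon X\to Y$ be a quasisymmetric embedding. Assume that $0<d<D$,
$0<d'<D'$ and $D'/d'\le D/d$.
\begin{enumerate}
\item If $\calH^{D'}\lfloor_{f(X)}$ is locally finite, then so is
$\calH^{d'}\lfloor_{f(E_\la)}$ for $\m_{D/d}$-almost every $\la\in\calL_d(X)$.
\item If $\calH^{D'}(f(X))=0$, then $\calH^{d'}(f(E_\la))=0$ for
$\m_{D/d}$-almost every $\la\in\calL_d(X)$.
\end{enumerate}
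\end{theorem}

\begin{corollary}\label{cor:dim}
With $X$, $\mu$, $f$ and $0<d<D$ as above, $\m_{D/d}$-almost every
$\la\in\calL_d(X)$ satisfies $\dim_H f(E_\la)\le\frac dD\dim_H f(X)$.
\end{corollary}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}, and with it of
the two preceding theorems. The only quantitative property of $f$ that we use is
\emph{weak quasisymmetry}: there is $K\ge1$ such that
\begin{equation}\label{eq:wqs}
|x-a|\le|x-b|\quad\Longrightarrow\quad|f(x)-f(a)|\le K|f(x)-f(b)| .
\end{equation}
Hence Theorems \ref{thm:regular} and \ref{thm:main} remain true for
homeomorphisms and topological embeddings that merely satisfy \eqref{eq:wqs}.

\subsection{Comparison with earlier proofs}
The proof in \cite{BHW} descends from Tyson's lower bound for conformal
dimension \cite{Tyson}, as presented in \cite[Theorem 15.10]{H}; related
arguments appear in \cite{Hak,Orponen,BHL}. It converts a cover of $f(X)$ into a
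cover of $X$ by balls, selects a disjoint subfamily, and carries the enlarged
balls back to $Y$. This round trip requires a lemma on the distortion of annuli
\cite[Lemma 2.7]{BHW}. It gives modulus estimates for a scale of auxiliary
families of measures, and Ziemer's theorem on increasing families \cite{Ziemer}
is used to pass to the limit. The equality in Theorem \ref{thm:regular} is then
obtained by a different method, using the volume derivative of $f^{-1}$ and
Egorov's theorem.

We push forward a measure instead. For suitable $\rho\in L^{D/d}(\mu)$, the image
of $\rho\,d\la$ has large density at the points of $f(E_\la)$. This is checked
at one point and on one ball, and it bounds the Hausdorff measure of $f(E_\la)$
directly. No balls are selected in $X$, so annuli play no role, and there are no
auxiliary families whose modulus has to be estimated. The same observation,
applied to the image of $\mu$, gives the lower bound in Theorem
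\ref{thm:regular}.

Several ingredients are borrowed. The weights in \eqref{eq:rho} are those of
\cite{BHW}. There, following Williams \cite{Williams}, they are combined by a
supremum in order to avoid a doubling assumption, and our $\ell^p$ sum is the
majorant used to estimate that supremum. Lemma \ref{lem:density} is a sequential
form of a classical density estimate, cf.\ \cite[Theorem 6.9]{Mattila}. Finally,
part (1) of Theorem \ref{thm:main} still needs one compactness step. For this we
use Mazur's lemma, as is customary in constructing upper gradients
\cite{BKR,Williams}; Ziemer's theorem rests on the same kind of convexity. None
of the statements about dimension depends on that step.

\medskip
Section \ref{sec:prelim} contains the definitions and the density lemma. Theorem
\ref{thm:main} and its corollary are proven in Section \ref{sec:main}, and the
remaining theorems in Section \ref{sec:equality}. In Section \ref{sec:remarks}
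we note that the proof also yields absolute continuity on almost every regular
set.

\section{Measures and modulus}\label{sec:prelim}

\subsection{Regular measures and sets}
As in \cite{BHW}, metric spaces are separable and balls $B(x,r)$ are closed. We
write $|x-y|$ for distance. Measures are Borel, $\rho\la$ is the measure with
density $\rho$ with respect to $\la$, and $f_*$ denotes push-forward. We define
the Hausdorff measure $\calH^t=\lim_{\delta\to0}\calH^t_\delta$ by sums
$\sum(\diam A_i)^t$ over countable covers with $\diam A_i\le\delta$. Covering by
balls would change only constants.

An embedding $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of
$[0,\infty)$ such that $|x-a|\le t|x-b|$ implies
$|f(x)-f(a)|\le\eta(t)|f(x)-f(b)|$. Taking $t=1$ gives \eqref{eq:wqs}.

A measure $\mu$ is \emph{upper $D$-regular}, and a measure $\la$ is \emph{lower
$d$-regular}, if there are positive constants such that, respectively,
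\begin{align*}
\mu(B(x,r))&\le C_\mu r^D &&\text{for } x\in E_\mu,\ 0<r<r_\mu,\\
\la(B(x,r))&\ge C_\la^{-1}r^d &&\text{for } x\in E_\la,\ 0<r<r_\la .
\end{align*}
A ball that misses $E_\mu$ is $\mu$-null, so by moving the center we get
$\mu(B(x,r))\le C_\mu(2r)^D$ for every $x\in X$ and $0<2r<r_\mu$.

A set $E$ with more than one point is \emph{Ahlfors $d$-regular} if
$\calH^d(E\cap B(x,r))$ is comparable to $r^d$, uniformly for $x\in E$ and
$0<r<\diam E$. In that case $\dim_HE=d$, and $\calH^d\lfloor_E$ is a lower
$d$-regular measure whose support is the closure of $E$.

\subsection{Modulus}
For $p\ge1$, the modulus $\m_p\calL$ of a family $\calL$ of measures on
$(X,\mu)$ is the infimum of $\int\rho^p\,d\mu$ over Borel functions
$\rho\colon X\to[0,\infty]$ with $\int\rho\,d\la\ge1$ for all $\la\in\calL$. A
property holds for \emph{$\m_p$-almost every} $\la$ if the exceptions have
modulus zero. For sets in a $D$-regular space one takes $\mu=\calH^D$ and
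identifies a $d$-regular set $E$ with $\calH^d\lfloor_E$.

We need only Fuglede's reformulation \cite{Fug}:
\begin{quote}
\emph{A property holds for $\m_p$-almost every $\la$ if and only if there is a
Borel function $\rho\colon X\to[0,\infty]$ in $L^p(\mu)$ such that it holds
whenever $\int\rho\,d\la<\infty$.}
\end{quote}
Indeed, given $\rho$, each $\rho/k$ is admissible for the exceptional family.
Conversely, one adds admissible functions of norms at most $2^{-k}$. A weighted
sum of such functions shows that a countable union of families of modulus zero
has modulus zero.

\subsection{The density lemma}
We use the basic covering theorem \cite[Theorem 1.2]{H}: a family of balls of
bounded radii has a disjoint subfamily whose five-fold enlargements cover its
union.

\begin{lemma}\label{lem:density}
Let $t>0$, let $F\subset Y$, and let $\sigma_1,\sigma_2,\dots$ be measures on
$Y$. Suppose that for each $y\in F$ and all $n\ge n(y)$ there is
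$s\in(0,1/n]$ with $\sigma_n(B(y,s))\ge s^t$. Then
\[
\calH^t(F)\le10^t\liminf_{n\to\infty}\sigma_n(Y).
\]
\end{lemma}

\begin{proof}
Let $F_k=\{y\in F:n(y)\le k\}$. For $n\ge k$, choose disjoint balls $B(y_j,s_j)$
as in the hypothesis such that the balls $B(y_j,5s_j)$ cover $F_k$. There are
countably many by separability, and
\[
\calH^t_{10/n}(F_k)\le\sum_j(10s_j)^t\le10^t\sigma_n(Y).
\]
Let $n\to\infty$ and then $k\to\infty$. (Being Borel regular, $\calH^t$ is
continuous along every increasing sequence of sets.)
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dim}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p=D/d$. Increasing $d'$ weakens both conclusions, so we may assume that
$d'=D'/p$.

Let $U\subset X$ satisfy $M=\calH^{D'}(f(U))<\infty$. For $A\subset U$ write
\[
r_A=\tfrac13\diam A,\qquad s_A=K\diam f(A).
\]
For each $n$ choose a countable cover $\calA_n$ of $U$ by nonempty subsets with
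$s_A\le1/n$ and $\sum_{A\in\calA_n}s_A^{D'}\le K^{D'}M+2^{-n}$. Define
\begin{equation}\label{eq:rho}
\rho_n=\Bigg(\sum_{A\in\calA_n,\ 0<8r_A<r_\mu}
\frac{s_A^{D'}}{r_A^{D}}\,\chi_{B_A}\Bigg)^{1/p},
\end{equation}
where $B_A$ is a ball of radius $4r_A$ centered in $A$. By upper regularity,
\begin{equation}\label{eq:norm}
\int\rho_n^p\,d\mu\le8^DC_\mu\,(K^{D'}M+2^{-n}).
\end{equation}

Let $\la\in\calL_d(X)$ and $x\in E_\la\cap U$. We ignore the countably many $x$
for which $\{x\}$ belongs to one of the covers, since their images form an
$\calH^{d'}$-null set. Take $A\in\calA_n$ containing $x$. As $f^{-1}$ is
continuous at $f(x)$, we have $0<8r_A<\min(r_\mu,r_\la)$ for all $n\ge n(x)$.

The ball $B(x,r_A)$ lies in $B_A$, so $\rho_n\ge s_A^{d'}/r_A^d$ on it. Some
point of $A$ is at distance at least $r_A$ from $x$, so by \eqref{eq:wqs} the
image of this ball lies in $B(f(x),s_A)$. Therefore
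\begin{equation}\label{eq:local}
f_*(\rho_n\la)\big(B(f(x),s_A)\big)\ \ge\
\frac{s_A^{d'}}{r_A^d}\,\la(B(x,r_A))\ \ge\ \frac{s_A^{d'}}{C_\la}.
\end{equation}
Lemma \ref{lem:density}, with $\sigma_n=C_\la f_*(\rho_n\la)$, now gives
\begin{equation}\label{eq:key}
\calH^{d'}(f(E_\la\cap U))\le10^{d'}C_\la\liminf_{n\to\infty}\int\rho_n\,d\la .
\end{equation}

For (2), take $U=X$, so that $M=0$. By \eqref{eq:norm}, $\rho=\sum_n\rho_n$
belongs to $L^p(\mu)$. Whenever $\int\rho\,d\la<\infty$, the right side of
\eqref{eq:key} is zero. This proves (2).

For (1), cover $Y$ by countably many open sets $V$ with
$\calH^{D'}(f(X)\cap V)<\infty$. It suffices to show, for each $U=f^{-1}(V)$,
that the right side of \eqref{eq:key} is finite for almost every $\la$. By
\eqref{eq:norm}, the sequence $(\rho_n)$ is bounded in the reflexive space
$L^p(\mu)$. Mazur's lemma, applied to a weakly convergent subsequence, provides
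finite convex combinations $g_k$ of $\rho_k,\rho_{k+1},\dots$ that converge in
norm, and we may arrange that $\sum_k\|g_{k+1}-g_k\|_p<\infty$. Then the
pointwise supremum $\rho=\sup_kg_k$ belongs to $L^p(\mu)$, and for every measure
$\la$ and every $k$,
\begin{equation}\label{eq:convex}
\inf_{n\ge k}\int\rho_n\,d\la\le\int g_k\,d\la\le\int\rho\,d\la .
\end{equation}
So the right side of \eqref{eq:key} is finite whenever $\int\rho\,d\la<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
We may assume that $\dim_Hf(X)<\infty$. Apply part (2) with
$D'=\dim_Hf(X)+1/k$ and $d'=dD'/D$, for $k=1,2,\dots$.
\end{proof}

\section{Proofs of Theorems \ref{thm:regular} and \ref{thm:translates}}\label{sec:equality}

In this section $\mu=\calH^D$.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Since $\dim_HY=D$, the inequality is trivial for $d=D$, and it follows from
Corollary \ref{cor:dim} for $d<D$. Assume now condition $N^{-1}$, and let
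\[
Z=\Big\{x\in X:\ \limsup_{x'\to x}\frac{|x-x'|}{|f(x)-f(x')|}=\infty\Big\}.
\]
Let $W\subset X$ be open with $\mu(W)<\infty$, and let $x\in Z\cap W$. For $x'$
near $x$ put $r=|x-x'|$ and $s=K|f(x)-f(x')|$. By \eqref{eq:wqs} and the
regularity of $X$,
\[
f_*(\mu\lfloor_W)\big(B(f(x),s)\big)\ge\mu(B(x,r))\ge C^{-1}r^D .
\]
We can choose $x'$ so that $s$ and $s/r$ are both as small as we like. Thus
Lemma \ref{lem:density} applies to the constant sequence
$\sigma_n=\eps f_*(\mu\lfloor_W)$ for every $\eps>0$, and gives
$\calH^D(f(Z\cap W))=0$. Countably many such $W$ cover $X$, so by condition
$N^{-1}$ the set $Z$ lies in a $\mu$-null Borel set $Z'$. Taking
$\rho=\infty\cdot\chi_{Z'}$, we see that almost every $d$-regular set $E$ has
$\calH^d(E\cap Z)=0$, and hence $\calH^d(E\setminus Z)>0$.

Since $f^{-1}$ is continuous, $X\setminus Z$ is covered by the sets
\[
X_k=\{x:\ |x-x'|\le k|f(x)-f(x')|\text{ whenever }|f(x)-f(x')|\le1/k\}.
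\]
By the definition of Hausdorff measure,
$\calH^d(E\cap X_k)\le k^d\,\calH^d(f(E))$. Consequently $\calH^d(f(E))>0$, and
so $\dim_Hf(E)\ge d$, for almost every $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translates}]
We use the same background facts as \cite{BHW}. With its left invariant
Carnot--Carath\'eodory metric, $\mathbb G$ is Ahlfors $D$-regular, and $\mu$ is
invariant under translations on both sides. A quasiconformal homeomorphism of
$\mathbb G$ is quasisymmetric \cite{HK95} and satisfies condition $N^{-1}$
\cite{HK98,HKST}.

Let $E$ be $d$-regular, let $p=D/d$, and let $\la$ be the finite measure
$\calH^d\lfloor_E$. Left translations are isometries, so Theorem
\ref{thm:regular} provides $\rho\in L^p(\mu)$ such that $\dim_Hf(y\cdot E)=d$
whenever $\int\rho(y\cdot x)\,d\la(x)<\infty$. By Tonelli's theorem and right
invariance,
\[
\iint\rho(y\cdot x)^p\,d\la(x)\,d\mu(y)=\la(\mathbb G)\int\rho^p\,d\mu<\infty .
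\]
Since $\rho\le1+\rho^p$, the required integral is finite for $\mu$-a.e.\ $y$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Absolute continuity}
Keep the notation of the proof of Theorem \ref{thm:main}(1), and let
$O\subset X$ be open. If $x\in O$, then $B(x,r_A)\subset O$ for large $n$, so
\eqref{eq:local} holds with $\la\lfloor_O$ in place of $\la$. Lemma
\ref{lem:density} and \eqref{eq:convex} then give
\[
\calH^{d'}(f(E_\la\cap U\cap O))\le10^{d'}C_\la\int_O\rho\,d\la .
\]
When $\rho\la$ is a finite measure it is outer regular, and the inequality
extends to all Borel sets $O$. In particular, let $X$ and $Y$ be Ahlfors
$D$-regular and $0<d<D$. Then for almost every $d$-regular set $E$, the mapping
$f$ sends $\calH^d$-null subsets of $E$ to $\calH^d$-null sets. This is the
analogue for regular sets of absolute continuity on almost every curve.

\subsection{Products}
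The estimates for exceptional fibers in \cite[Theorem 1.5 and Corollary
1.6]{BHW} are deduced there from the statement of Corollary \ref{cor:dim} and
Frostman's lemma, and that deduction is unchanged. The planar examples in
\cite{BHW}, which show that these estimates are sharp, are independent of the
argument given here.

\end{document}
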